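# Charge Fluctuations for Coulomb Fluids on a Pseudosphere, Down to the Kosterlitz–Thouless Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical charge-symmetric Coulomb fluid fills a bounded region of a pseudosphere and exchanges particles with a reservoir. The region has any shape and may have several components. The complete law of the charge fluctuations in the macroscopic limit is derived from the Gibbs measure, with no screening assumption. The charges of the components follow a discrete Gaussian law fixed by the capacitance matrix, and the remaining fluctuations form an independent Gaussian field. The proof covers extended particles at every inverse temperature $\beta<4$ and every fugacity, and point particles at $\beta\le2.9$. For a disk, the formulas of Jancovici and Téllez, previously checked at $\beta=2$, hold up to an explicit universal correction. For $\beta>2$ this correction dominates the surface correlation at large angles.

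## 1. INTRODUCTION

On large scales, a Coulomb fluid is expected to behave as an ideal conductor. A pseudosphere is a good place to test this in two dimensions. A bounded conductor has a nonzero capacitance there, so even its total charge fluctuates.

Jancovici and Téllez [1] studied a disk of capacitance $C$. Assuming macroscopic electrostatics, they found that its charge $Q$ obeys

$$\beta\langle Q^2\rangle^{\rm T}=C, \tag{1.1}$$

and they computed the surface charge correlation. They checked the large-disk forms of both results on two solvable models at $\beta=2$. The flat case had been treated in [2], where a failure of the macroscopic prediction for a circular condenser was also noticed.

In the present paper the assumption is removed for charge-symmetric fluids. The disk becomes an arbitrary region, the second moments become the full law, and the solvable temperature becomes the range $0<\beta<4$. The endpoint is the Kosterlitz–Thouless value: for $\beta>4$ the dilute lattice gas is in a dipole phase [3].

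In a plane, screening for the continuum two-component plasma has been proved at high temperature and small activity [4], and at the free-fermion point $\beta=2$ [5]. Free energies and large deviations are known more generally [6]. For $2<\beta<4$, intermediate phases have been both conjectured and disputed [7]. On a lattice, screening is known outside the Kosterlitz–Thouless phase of the Villain model [8]. Discrete Gaussian laws occur for the one-component plasma at $\beta=2$ [9].

The closest work in method is [10], on integer-valued lattice heights. There, cutting into free boxes gives Gaussian limits whose coefficient is either zero or at least the Kosterlitz–Thouless value. Section 6.1 below is a continuum form of that cutting argument. Two further steps are needed here. One is a bound on the cost of a *unit* charge, valid at arbitrarily small activity and for point particles. The other is a locking argument which identifies the law of the total charges.

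Section 2 defines the fluids, and Section 3 states the results. Section 4 sets up the formalism. Sections 5 and 6 show that free charges exist and make the fluid a conductor. The fluctuations are computed in Section 7.

## 2. PSEUDOSPHERE, CONDUCTORS, AND FLUIDS

### 2.1 Electrostatics

The radius of curvature is the unit of length. The pseudosphere is the unit disk $\mathbb D$ with $ds=2|dx|/(1-|x|^2)$ and area element $dS$. At geodesic distance $s=s(x,y)$, the Coulomb potential is

$$v(x,y)=-\ln\tanh\frac s2=-\ln\left|\frac{x-y}{1-x\bar y}\right| .$$

For measures we write $v(m,m')=\iint v\,dm\,dm'$. On $H=H^1_0(\mathbb D)$, put

$$D(f,g)=\frac1{2\pi}\int\nabla f\cdot\nabla g\,d^2x,\qquad D(f)=D(f,f).$$

This form is conformally invariant.

The container $\Omega$ is open and relatively compact in $\mathbb D$. Its components $\Omega_1,\dots,\Omega_p$ have disjoint closures. No boundary regularity is required.

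For $f\in H$, let $\hat f$ minimize $D$ among the functions equal to $f$ in $\Omega$. Let $h_j$ be the minimizer equal to $1$ in $\Omega_j$ and to $0$ in the other components. The capacitance matrix is $C_{jk}=D(h_j,h_k)$. We decompose

$$\hat f=\sum_jt_jh_j+f^\perp,\qquad D(f^\perp,h_j)=0 . \tag{2.1}$$

Then $f^\perp$ is orthogonal to every function whose gradient vanishes in $\Omega$.

### 2.2 The Fluids

A particle is a signed measure $m$ of finite energy, compactly supported in $\Omega$, with an integer charge in each $\Omega_j$. A fluid is specified by its activity $\nu$, a finite measure on particles which is invariant under $m\to-m$. The grand-canonical weight is

$$\frac1{N!}\,e^{-\beta v(\rho,\rho)/2}\prod_{i=1}^N\nu(dm_i),\qquad \rho=\sum_im_i .$$

Averages are written $\langle\cdots\rangle$. We put $\rho(f)=\int f\,d\rho$ and $Q_j=\rho(\Omega_j)$; these have mean zero.

The basic example is the **two-component plasma**. Its particles are charges $\pm1$ spread uniformly on geodesic circles of radius $\eta$ ("rings"). For each sign, $\nu=\zeta e^{\beta v(m,m)/2}dS$. The exponential removes the self-energy, so that $\zeta$ is the usual fugacity. Point particles are obtained by letting $\eta\to0$ at fixed $\zeta$.

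A **macroscopic limit** is a sequence of fluids, at fixed $\beta>0$ and with $\eta\to0$, which satisfies one of the following conditions.

**(A)** $\beta<4$, and there are constants $\Lambda$ and $\gamma<2-\beta/2$ with this property. In every closed geodesic disk of radius $\eta$ contained in $\Omega$, the probability measures $m$ with $v(m,m)\le\ln(1/\eta)+\Lambda$ have total activity at least $\eta^\gamma$.

**(B)** $\beta\le2.9$, and $\nu$ is at least the activity of the two-component plasma, with $\zeta\to\infty$. No relation between $\zeta$ and $\eta$ is imposed.

The two-component plasma satisfies (A), with $2\eta$ in place of $\eta$, as soon as $\zeta$ exceeds a fixed positive power of $1/\eta$. This includes every fixed value, however small, of the dimensionless fugacity $\zeta\eta^{2-\beta/2}$. Condition (B) allows $\eta\to0$ first, along any subsequence, so it includes the point plasma of [1]. Both conditions allow arbitrary further species, such as multivalent ions or dipoles.

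## 3. CHARGE FLUCTUATIONS AND SURFACE CHARGE CORRELATIONS

### 3.1 Arbitrary Region

**Theorem 1.** *In any macroscopic limit, for every $f\in H$ decomposed as in (2.1),*

$$\langle e^{\rho(f)}\rangle\longrightarrow e^{D(f^\perp)/2\beta}\;\frac{\sum_{k\in\mathbb Z^p}e^{\,t\cdot k-\frac\beta2k\cdot C^{-1}k}}{\sum_{k\in\mathbb Z^p}e^{-\frac\beta2k\cdot C^{-1}k}} . \tag{3.1}$$

Thus $(Q_1,\dots,Q_p)$ tends to a discrete Gaussian vector, and $\rho(f^\perp)$ to an independent Gaussian variable. All joint moments converge.

### 3.2 Disk

Write $x=e^{-\epsilon+i\varphi}$, so that $ds^2=(d\epsilon^2+d\varphi^2)/\sinh^2\epsilon$. The disk of radius $R$ is $\epsilon>\epsilon_0=-\ln\tanh(R/2)$, and $C=1/\epsilon_0$. The averages in this subsection are the limiting ones.

**Total charge.** Poisson summation in (3.1) gives

$$\beta\langle Q^2\rangle=C-\frac{4\pi^2C^2}{\beta}\,\frac{\sum_{n\in\mathbb Z}n^2e^{-2\pi^2Cn^2/\beta}}{\sum_{n\in\mathbb Z}e^{-2\pi^2Cn^2/\beta}} . \tag{3.2}$$

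Hence (1.1) is a strict overestimate at every finite radius, with an error exponentially small in $C$.

At $\beta=2$, Jacobi's triple product gives $\langle Q^2\rangle=\frac14\sum_{l\in\mathbb Z}\cosh^{-2}[(l+\frac12)\epsilon_0]$. With $\epsilon_0\sim2e^{-R}$, this is the sum which appears in the exact solution of [1] before it is replaced by an integral.

**Surface charge.** Let $f$ be smooth and real, with boundary values $\sum_lf_le^{il\varphi}$. Outside the disk, the $l$-th mode of $\hat f$ is $f_l\sinh l\epsilon/\sinh l\epsilon_0$. Therefore

$$\beta\langle\rho(f)^2\rangle=\frac1{2\pi}\int_\Omega|\nabla f|^2d^2x+\sum_{l\ne0}l\coth(l\epsilon_0)|f_l|^2+\beta\langle Q^2\rangle f_0^2 .$$

The first term is the Stillinger–Lovett rule. It does not contribute to the covariance of test functions with disjoint supports. The other two terms define the correlation of the surface charge density $\sigma$. For $0<|\varphi|\le\pi$, Poisson summation gives

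$$\beta\langle\sigma(\varphi)\sigma(0)\rangle=\frac{\sinh^2\epsilon_0}{4\pi^2}\left[\beta\langle Q^2\rangle-C-\sum_{n\in\mathbb Z}\frac{\pi^2C^2/2}{\sinh^2[\pi C(\varphi+2\pi n)/2]}\right]. \tag{3.3}$$

The series is the theta-function expression of [1], and $\beta\langle Q^2\rangle-C$ is the correction. For $C\to\infty$ at fixed $0<|\varphi|<\pi$,

$$\beta\langle\sigma(\varphi)\sigma(0)\rangle\sim-\frac12e^{-\pi C|\varphi|}-\frac2\beta e^{-2\pi^2C/\beta}.$$

The exponential decay found in [1] thus stops at $|\varphi|=2\pi/\beta$ and gives way to a plateau. This happens only when $\beta>2$.

### 3.3 Large Disk

In [1] the disk is made large before the fugacity is. The next result allows any order of these limits.

**Theorem 2.** *Take fluids satisfying (A) or (B) in disks with $R\to\infty$ at an arbitrary rate. In the disk, let $f=1$, or let $f=g(\epsilon/\epsilon_0)\cos l\varphi$. Here $g$ is a fixed smooth function vanishing on $[2,\infty)$, and $l$ is an integer with $l\epsilon_0$ bounded. Then*

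$$\beta\langle\rho(f)^2\rangle=D(\hat f)+o(C).$$

*In particular, $\beta\langle Q^2\rangle\sim e^R/2$.*

## 4. GENERAL FORMALISM

### 4.1 Sine-Gordon Representation

A *cell* is a bounded connected Lipschitz domain $U$ in the plane, together with a function space $H_U$. For an *insulated* cell, $H_U=H^1(U)$. For a *grounded* cell, the functions must also vanish on a given boundary arc, or on the whole boundary. Cells are insulated unless stated otherwise.

A charge $\xi$ is a continuous linear form on $H_U$. Put

$$\|f\|_U^2=\frac1{2\pi\beta}\int_U|\nabla f|^2,\qquad \Gamma_U(\xi)=\sup_{f\in H_U}\left[2\xi(f)-\|f\|_U^2\right]. \tag{4.1}$$

In an insulated cell, $\Gamma_U(\xi)=\infty$ unless $\xi(1)=0$. The pseudosphere is the grounded cell $\mathbb D$, with $\Gamma(\rho)=\beta v(\rho,\rho)$.

For any nonnegative quadratic form $\Gamma$, possibly infinite outside a subspace, define

$$Z(\xi)=\sum_{N\ge0}\frac1{N!}\int e^{-\Gamma(\xi+m_1+\dots+m_N)/2}\prod_i\nu(dm_i),\qquad\chi(\xi)=\frac{Z(\xi)}{Z(0)} . \tag{4.2}$$

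Let $\phi$ be the centered Gaussian field with covariance $\Gamma$ and expectation $\mathbb E_0$. Expanding the exponential shows that

$$Z(\xi)=\mathbb E_0\left[e^{i\phi(\xi)}e^{\int\cos\phi(m)\,\nu(dm)}\right].$$

In an insulated cell this remains true for integer $\xi(1)$. One fixes a unit charge $\mu$ and sets $\phi(\xi)=\phi(\xi-\xi(1)\mu)+\xi(1)\vartheta$, where $\vartheta$ is an independent uniform angle.

Let $\mathbb E$ be the normalized average with weight $e^{\int\cos\phi\,d\nu}$. Then $\chi(\xi)=\mathbb E\cos\phi(\xi)$, and $0\le\chi\le1$. When $\Gamma(\xi)<\infty$, put

$$M(\xi)=\mathbb E\,e^{\phi(\xi)},\qquad V(\xi)=\mathbb E\,\phi(\xi)^2 .$$

For $f\in H_U$, let $\xi_f$ be the scalar product with $f$ associated with $\|\cdot\|_U$. By (4.1), $\Gamma(\xi-\xi_f)=\Gamma(\xi)-2\xi(f)+\|f\|^2$. Inserting this in (4.2) gives

$$\langle e^{\rho(f)}\rangle=e^{\|f\|^2/2}\chi(\xi_f). \tag{4.3}$$

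It also gives

$$Z(\xi)=e^{-\xi(f)+\|f\|^2/2}\,\mathbb E_0\Big[e^{i\phi(\xi-\xi_f)}\exp\int e^{i\phi(m)-m(f)}d\nu\Big].$$

Taking the modulus and using the symmetry of $\nu$, we obtain the McBryan–Spencer bound [11]

$$\chi(\xi)\le\exp\left[-\xi(f)+\tfrac12\|f\|^2+\int(\cosh m(f)-1)\,\nu(dm)\right]. \tag{4.4}$$

### 4.2 Correlation Inequalities

Parts (i) and (ii) below go back to Ginibre and to Fröhlich and Park [12]. Part (iii) is the analog of an inequality for lattice Gaussians [13].

**Lemma 1.**

*(i) $\chi$ is nondecreasing in $\nu$ and nonincreasing in $\Gamma$.*

*(ii) $M$ and $V$ are nonincreasing in $\nu$ and nondecreasing in $\Gamma$. In particular, $M\le e^{\Gamma/2}$ and $V\le\Gamma$.*

*(iii) $\ln M\ge V/2$.*

*Proof.* Both $\chi(\xi)$ and $M(\xi)=\chi(i\xi)$ are ratios of series (4.2) with uniformly bounded integrands. By the law of large numbers, we may replace $\nu$ by symmetrized empirical measures, and so work in finite dimension. There $\Gamma$ is the pointwise limit, as $T\to\infty$, of the positive definite forms

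$$\inf_{\xi'}\left[\Gamma(\xi')+T|\xi-\xi'|^2\right]+|\xi|^2/T.$$

This approximation preserves order. It is therefore enough to treat a nondegenerate Gaussian vector.

Write two independent copies of $\phi$ as $u+w$ and $u-w$. Under $\mathbb E_0$, the fields $u$ and $w$ are independent with the same law. The joint weight is $\exp[2\int\cos u(m)\cos w(m)\,d\nu]$. Expanding it shows that the weighted average $[F,G]$ of $F(u)G(w)$ is a positive semidefinite symmetric form.

Let $X$ be one of $-\cos\phi(\xi)$, $\cosh\phi(\xi)$, $\phi(\xi)^2$. In each case $X(u+w)-X(u-w)$ has the form $F(u)F(w)$. Hence any two functions of these types have nonnegative covariance.

Increasing $\nu$, or increasing $\Gamma^{-1}$, multiplies the weight by $e^{-Y}$, where $Y$ is a positive combination of such functions. Differentiating along $e^{-sY}$ proves (i) and (ii).

For $F=e^{2u(\xi)}$, the Schwarz inequality gives $M(\xi)^4=[F,1]^2\le[F,F]=M(2\xi)$. Thus $\ln M(\xi)\ge4^k\ln M(2^{-k}\xi)\to V(\xi)/2$. ∎

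### 4.3 Cutting into Cells

Let $U_i$ be disjoint cells in $U$, such that restriction maps $H_U$ into $H_{U_i}$. By (4.1),

$$\Gamma_U\Big(\sum\xi_i\Big)\le\sum\Gamma_{U_i}(\xi_i). \tag{4.5}$$

Give each cell the particles supported inside it, and discard all others. With the form on the right of (4.5), the cells are independent. Lemma 1 then gives, for $\xi=\sum\xi_i$,

$$\chi_U(\xi)\ge\prod\chi_{U_i}(\xi_i),\qquad M_U(\xi)\le\prod M_{U_i}(\xi_i),\qquad V_U(\xi)\le\sum V_{U_i}(\xi_i). \tag{4.6}$$

## 5. EXISTENCE OF FREE CHARGES

In Sections 5 and 6, $\Omega$ is a fixed bounded open set in conformal coordinates. The coordinate map may vary along the sequence of fluids, provided that

$$\kappa^{-1}|x-y|\le s(x,y)\le\kappa|x-y|\quad\text{in }\Omega \tag{5.1}$$

for a fixed $\kappa$. All squares and rectangles are parallel to the axes and have closure in $\Omega$. Positive constants $c,K$ depend neither on the square nor on the member of the sequence.

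**Lemma 2.** *There is $c_0>0$ with the following property. For every square $S$, with $\mu$ the uniform unit charge on one of its sides, $\chi_S(\mu)\ge c_0$ for all fluids far enough in the sequence.*

Let $B$ be the concentric disk whose radius $b$ is a quarter of the side of $S$. Let $\mu_B$ be the uniform unit charge on $\partial B$. By (4.6) and Lemma 1,

$$\chi_S(\mu)\ge e^{-\Gamma_{S\setminus \bar B}(\mu-\mu_B)/2}\chi_B(\mu_B).$$

The first factor is scale invariant. It remains to bound $\chi_B(\mu_B)$ below.

Rescale $B$ to the unit disk. For a measure $\rho$ of total charge $q$ inside it,

$$\Gamma_B(\rho-q\mu_B)=\beta\mathcal N(\rho,\rho),\qquad\mathcal N(x,y)=-\ln|x-y|-\ln|1-x\bar y| . \tag{5.2}$$

Indeed, $\mathcal N$ is the Neumann function with zero mean on $\partial B$.

### 5.1 Extended Particles: Condition (A)

The fluid will be compared with a hierarchical Coulomb gas, a type of model studied in [14].

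**One generation.** Let $x_1,\dots,x_n$ be the points of $Lr\mathbb Z^2$ with $|x_i|\le1/2$, where $L>4$ and $r$ is small. Then $n\ge c(Lr)^{-2}$. Remove from $B$ the closed disks $B_i$ of center $x_i$ and radius $r$, and call the remaining cell $P$. Write $\mu_i=\mu_{B_i}$.

Put $\psi_i(x)=-\ln\max(|x-x_i|,r)-\ln|1-x\bar x_i|$. For $f\in H^1(B)$, Green's formula gives

$$(\mu_i-\mu_B)(f)=\frac1{2\pi}\int_B\nabla\psi_i\cdot\nabla f .$$

Since $|\nabla\psi_i|\le1+\mathbf 1_{|x-x_i|>r}/|x-x_i|$, we have

$$\int_B|\nabla\psi_i|^2\le2\pi\ln\frac1r+K,\qquad\int_{\cup_j B_j}|\nabla\psi_i|^2\le\frac K{L^2}\ln\frac1r+K .$$

Every $f\in H^1(P)$ extends into the holes with $\int_{\cup B_j}|\nabla f|^2\le K\int_P|\nabla f|^2$. To see this, use the same extension operator, rescaled, in each of the disjoint annuli $r<|x-x_j|<2r$. These constants $K$ are absolute.

The Schwarz inequality, applied separately in $P$ and in the holes, now gives

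$$\Gamma_P(\mu_i-\mu_B)\le\left[\beta(1+K/L)^2+o(1)\right]\ln\frac1r\qquad(r\to0).$$

Choose $\gamma'$ with $\max(\gamma,0)<\gamma'<2-\beta/2$. Fixing first $L$ large and then $r$ small, we obtain

$$\lambda:=\sum_{i=1}^ne^{-\Gamma_P(\mu_i-\mu_B)/2}\ge r^{-\gamma'}>1 . \tag{5.3}$$

This is the energy–entropy balance of Kosterlitz and Thouless, and it is where $\beta<4$ is used.

**The hierarchy.** Repeat the construction inside each hole, for $J$ generations, where $2\kappa\eta\le br^J<2\kappa\eta/r$. Call the last disks leaves. In each leaf, keep only the particles supplied by (A) around its center, together with their opposites.

Reduce their activity to $z=\delta\lambda^{-J}$ for each sign, where $\delta$ is a small constant. This is eventually possible, because $z=O(\eta^{\gamma'})$ by (5.3). By (A), (5.1) and (5.2), each positive particle that is kept satisfies $\Gamma_{\rm leaf}(m-\mu_{\rm leaf})\le K$.

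Let $\rho_i$ be a charge in $B_i$ with total $q_i$. By (4.5),

$$\Gamma_B\Big(\sum\rho_i-q\mu_B\Big)\le\Gamma_P\Big(\sum q_i\mu_i-q\mu_B\Big)+\sum\Gamma_{B_i}(\rho_i-q_i\mu_i).$$

Iterating down to the leaves produces a quadratic form larger than $\Gamma_B$. By Lemma 1, it suffices to bound $\chi$ for that form. Its partition functions $W(q)$ at total charge $q$ obey the exact recursion

$$W(q)=\sum_{q_1+\dots+q_n=q}e^{-\frac12\Gamma_P(\sum q_i(\mu_i-\mu_B))}\prod_iW_i(q_i). \tag{5.4}$$

**The recursion.** Consider the disks $k$ generations above the leaves. Let $u_k$ be their largest value of $\sum_{q\neq0}W(q)/W(0)$, and $y_k$ their smallest value of $W(1)/W(0)$. For small $\delta$,

$$u_0\le e^{2z}-1\le3z,\qquad y_0\ge cz.$$

Divide (5.4) by $\prod W_i(0)$. The term with all $q_i=0$ equals $1$. The terms with exactly one nonzero $q_i$ have $q\ne0$. Their total is at most $\lambda u_k$, and those with $q=1$ contribute at least $\lambda y_k$. If $nu_k\le1$, all other terms sum to at most $n^2u_k^2$. Hence

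$$u_{k+1}\le\lambda u_k(1+n^2u_k),\qquad y_{k+1}\ge\frac{\lambda y_k}{1+n^2u_k}.$$

Choose $\delta$ so that also $6n\delta\le1$ and $6n^2\delta\le(\lambda-1)\ln2$. Induction gives $u_k\le6\delta\lambda^{k-J}$ and $\prod_{k<J}(1+n^2u_k)\le2$. Therefore $\chi_B(\mu_B)\ge y_J\ge c\delta/2$. ∎

### 5.2 Point Particles: Condition (B)

The bound must now be uniform as the rings shrink at fixed fugacity, although the partition function diverges when $\beta\ge2$. The divergence comes from neutral pairs, and these turn out to contribute with a favorable sign.

In the rescaled disk, let $m_x$ be the ring of geodesic radius $b\tau$ centered at $x$, with $|x|\le1/2$. Give each sign the activity

$$\nu_\tau(dx)=\delta\,e^{\beta\mathcal N(m_x,m_x)/2}d^2x,\qquad0<\delta\le1,$$

and let $y(\tau)$ be the resulting value of $\chi_B(\mu_B)$. We take $\tau\le\tau_1$, where $3\kappa\tau_1^{\beta/4}=1/2$.

The function $\mathcal N-v$ is harmonic in each variable, so its ring averages equal its values at the centers. Hence $\mathcal N(m_x,m_x)=\ln(1/\tau)+O(1)$, and $\nu_\tau\le K\delta\tau^{-\beta/2}d^2x$. For $\tau=\eta/b$ and large $\zeta$, the true activity exceeds $\nu_\tau$. It thus suffices to bound $y(\tau)$ below uniformly in $\tau$.

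At $\tau_1$, the one-particle term gives $Z(\mu_B)\ge c\delta$, while $Z(0)\le K$. So $y(\tau_1)\ge c\delta$.

**Variation with the radius.** By Newton's theorem, the potential of a ring at distance $s$ from its center is $-\ln\tanh[\max(s,b\tau)/2]$. Varying the two radii in turn shows that, for almost every $\tau$,

$$k(x,x'):=-\partial_\tau\mathcal N(m_x,m_{x'})\in[0,2/\tau],\qquad k=0\ \text{ if }s(x,x')>2b\tau .$$

The self-energies cancel in (4.2), so only the pair terms depend on $\tau$. Differentiating them gives

$$-y'(\tau)=\beta\iint k\;{\rm Cov}\Big(\cos\phi(\mu_B),\ \cos\phi(m_x-m_{x'})-\cos\phi(m_x+m_{x'})\Big)\,\nu_\tau(dx)\,\nu_\tau(dx').$$

The covariance with the neutral pair is nonnegative by Lemma 1(i). Dropping it, and using $\chi\ge0$, we find

$$-y'(\tau)\ge-K\delta^2\tau^{1-\beta}\sup\chi(m_x+m_{x'}\pm\mu_B). \tag{5.5}$$

The supremum is over both signs and over $s(x,x')\le2b\tau$.

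**The charged pair.** Put $r_1=3\kappa\tau$ and $r_2=3\kappa\tau^{\beta/4}$. For $0\le\alpha<2$, apply (4.4) with

$$f(w)=\alpha\ln_+\frac{r_2}{\max(|w-x|,r_1)} .$$

Both rings lie where $f$ is maximal, and $f=0$ on $\partial B$. So $\xi(f)=2\alpha\ln(r_2/r_1)$, and $\|f\|^2=(\alpha^2/\beta)\ln(r_2/r_1)$.

Moreover $0\le m_w(f)\le f(w)+1$, and $m_w(f)=0$ when $|w-x|>2r_2$. As $\alpha<2$, the integral in (4.4) is at most $K\tau^{-\beta/2}r_2^2$, which is bounded. Therefore (5.5) becomes

$$-y'(\tau)\ge-K\delta^2\tau^{\omega-1},\qquad\omega=2-\beta+\Big(1-\frac\beta4\Big)\Big(2\alpha-\frac{\alpha^2}{2\beta}\Big).$$

For $\beta<2$, take $\alpha=0$. For $2\le\beta\le2.9$, take $\alpha$ close to $2$, where $\omega$ tends to $\frac{13}2-2\beta-\frac2\beta>0$. In both cases $\omega>0$, and integration gives $y(\tau)\ge c\delta-K\delta^2$. A small fixed $\delta$ completes the proof of Lemma 2. ∎

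## 6. THE FLUID IS A CONDUCTOR

### 6.1 Vanishing of the Gradient

For a rectangle $A$ of width $w$ and height $h$, put $\xi_A(f)=h^{-1}\int_A\partial_1f$. This is the uniform unit charge on the right side minus that on the left side, and $\Gamma_A(\xi_A)=2\pi\beta w/h$.

**Lemma 3.** *For every square $S$, $V_S(\xi_S)\to0$. The same holds with $\partial_2$ in place of $\partial_1$.*

*Proof.* Let $\Sigma=\sup_S\limsup V_S(\xi_S)$, which is at most $2\pi\beta$. Fix an integer $n\ge2$, and consider rectangles $A$ with $w=nh$. We apply (4.6) in three ways.

First, cut $A$ into $nk^2$ equal squares $S'$, so that $\xi_A=k^{-1}\sum\xi_{S'}$. The law of $\phi(\xi_{S'})$ is even, and $M_{S'}(\xi_{S'})\le e^{\pi\beta}$. So for $|t|\le k$,

$$\ln M_{S'}(t\xi_{S'}/k)\le\frac{t^2}{2k^2}V_{S'}(\xi_{S'})+e^{\pi\beta}\frac{t^4}{k^4}.$$

Sum over $S'$, take the macroscopic limit, and then let $k\to\infty$. This gives

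$$\limsup\ln M_A(t\xi_A)\le n\Sigma t^2/2 . \tag{6.1}$$

Second, cut a square $S$ into $n$ horizontal strips $A_i$. Then $\xi_S=n^{-1}\sum\xi_{A_i}$, so $V_S(\xi_S)\le n^{-1}\max_iV_{A_i}(\xi_{A_i})$. Hence

$$\sup_A\limsup V_A(\xi_A)\ge n\Sigma . \tag{6.2}$$

Third, keep only the two end squares of $A$. By Lemma 2, eventually

$$\chi_A(\xi_A)\ge c_0^2 . \tag{6.3}$$

For each integer $j$, use (6.2) to choose a rectangle and a fluid for which $X_j=\phi(\xi_A)$ has variance at least $n\Sigma-1/j$. The fluid can be taken so far in the sequence that (6.3) holds, and that (6.1) holds within $1/j$ for the first $j$ rationals $t$ of a fixed enumeration.

Lemma 1(iii) supplies the matching lower bound. Thus $\mathbb Ee^{tX_j}\to e^{n\Sigma t^2/2}$ for all rational $t$, and $X_j$ converges in law to a centered Gaussian of variance $n\Sigma$. Now (6.3) gives $e^{-n\Sigma/2}\ge c_0^2$. Since $n$ is arbitrary, $\Sigma=0$. ∎

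### 6.2 Locking of the Constant Mode

**Lemma 4.** *Let $U\supset\Omega$ be a fixed grounded cell, and let $\mathcal F=\{f\in H_U:\nabla f=0\text{ in }\Omega\}$.*

*(a) If $\xi$ vanishes on $\mathcal F$, then $V_U(\xi)\to0$.*

*(b) If $\xi(f)$ is the value of $f$ on $\Omega_j$ for every $f\in\mathcal F$, then $\chi_U(\xi)\to1$.*

*Proof.* (a) Since $V_U\le\Gamma_U$, the charges with $V_U(\xi)\to0$ form a closed subspace of $H_U^*$. By Lemma 3 and (4.6), it contains the forms $\int_S\partial_1f$ and $\int_S\partial_2f$ for all squares $S$. The common kernel of these forms is $\mathcal F$. Their closed span is therefore the set of all charges vanishing on $\mathcal F$.

(b) Choose disjoint squares $S_0,\dots,S_n$ in $\Omega_j$, and let $\mu_i$ be the uniform unit charge on the left side of $S_i$. By (a), $\phi(\xi-\mu_0)$ and all the $\phi(\mu_0-\mu_i)$ tend to zero in probability. Consequently $\chi_U(\xi)$ changes by $o(1)$ if we replace $\xi$ by $\mu_0$ and multiply the weight by

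$$\exp\sum_{i=1}^n\cos\phi(\mu_0-\mu_i).$$

This factor amounts to adding particles $\pm(\mu_0-\mu_i)$, so Lemma 1 still applies.

Keep these new particles and the original ones inside $S_1,\dots,S_n$. Discard the others, and replace $\Gamma_U$ by $\sum_{i=0}^n\Gamma_{S_i}$. Both operations can only decrease $\chi(\mu_0)$. In the resulting system, the angle $\theta=\phi(\mu_0)\in[-\pi,\pi]$ has a density proportional to $\prod_{i=1}^nG_i(\theta)$, where

$$G_i(\theta)=\mathbb E_{S_i}e^{\cos(\theta-\phi(\mu_i))}=\sum_{q\in\mathbb Z}I_q(1)\,\chi_{S_i}(q\mu_i)\cos q\theta$$

and the $I_q$ are modified Bessel functions.

All the coefficients are nonnegative, $2I_1(1)\ge1$, and $G_i(0)\le e$. Using Lemma 2 for the upper bound and the Lipschitz property of the cosine for the lower one, we get eventually

$$e^{-|\theta|}\le\frac{G_i(\theta)}{G_i(0)}\le1-\frac{c_0}e(1-\cos\theta).$$

Hence the probability that $|\theta|>\theta_0$ is at most $2\pi n\exp[-nc_0(1-\cos\theta_0)/e]$. Take the macroscopic limit, then $n\to\infty$, then $\theta_0\to0$. This gives $\liminf\chi_U(\xi)\ge1$. ∎

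## 7. DERIVATION OF THE CHARGE FLUCTUATIONS

### 7.1 Arbitrary Region

We prove Theorem 1, with $U=\mathbb D$. Condition (5.1) holds because $\bar\Omega$ is compact. Since the particles have compact support in $\Omega$, we have $\rho(f)=\rho(\hat f)$ and $\rho(h_j)=Q_j$.

Put $\mathcal L(t)=\langle e^{t\cdot Q}\rangle$. By (4.3),

$$\mathcal L(t)=e^{t\cdot Ct/2\beta}\,\chi\Big(\sum t_j\xi_{h_j}\Big). \tag{7.1}$$

The charge $\xi_{f^\perp}$ vanishes on $\mathcal F$. So (4.3), applied to $\hat f$, and Lemma 4(a) give

$$\langle e^{\rho(f)}\rangle=e^{D(f^\perp)/2\beta}\mathcal L(t)+o(1). \tag{7.2}$$

Because $\chi\le1$, (7.1) bounds all exponential moments of $Q$ uniformly. Let $\pi(k)$, $k\in\mathbb Z^p$, be any subsequential limit of its law. The Laplace transforms converge along the same subsequence.

On $\mathcal F$, the charge $\xi^{(j)}=\beta\sum_l(C^{-1})_{jl}\xi_{h_l}$ gives the value on $\Omega_j$. By Lemma 4(b), $e^{i\phi(\xi^{(j)})}\to1$ in probability. In the limit, the last factor of (7.1) is therefore invariant under $t\to t+\beta C^{-1}e_j$, where $e_j$ is the $j$-th unit vector. This means that

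$$\mathcal L(t+\beta C^{-1}e_j)=e^{t_j+\beta(C^{-1})_{jj}/2}\mathcal L(t).$$

By uniqueness of Laplace transforms,

$$\pi(k)\,e^{\beta(C^{-1}k)_j}=e^{\beta(C^{-1})_{jj}/2}\,\pi(k-e_j).$$

So $\pi(k)e^{\beta k\cdot C^{-1}k/2}$ does not depend on $k$. This determines $\pi$, and (7.2) gives (3.1). ∎

### 7.2 Large Disk

We prove Theorem 2. Let $\xi=\xi_{\hat f}$. The second-order term of (4.3) is

$$\beta\langle\rho(f)^2\rangle=D(\hat f)-\beta V(\xi),$$

so we must show that $V(\xi)=o(C)$.

In the coordinates $(X,Y)=(\epsilon,\varphi)/\epsilon_0$, the pseudosphere is a half-cylinder of circumference $2\pi C$, grounded at $X=0$. The fluid occupies $X>1$. The charge $\xi=-\Delta\hat f/(2\pi\beta)$ consists of an area density in $1<X<2$ and a line density on $X=1$. Both are uniformly bounded, because $l\epsilon_0$ is.

Fix $d\ge1$. Cut the band $0<X<2$ into $\lfloor2\pi C/d\rfloor$ cells $T$ congruent to $(0,2)\times(0,d)$, and at most one shorter cell. Ground each of them at $X=0$.

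The restriction $\xi_T$ has total charge $q_T=O(d)$. Integration along the $X$ direction gives $\Gamma_T(\xi_T)=O(d)$, for the shorter cell too. Let $\mu$ be the uniform unit charge on $X=1$ in a full cell; then $\Gamma_T(\mu)=2\pi\beta/d$.

As $\epsilon_0\to0$, the metric tends to $(dX^2+dY^2)/X^2$. So (5.1) holds on $(1,2)\times(0,d)$, with $\kappa$ depending only on $d$. Lemma 4 therefore applies to any sequence of full cells, and hence uniformly in $T$.

The charges $\xi_T-q_T\mu$ vanish on $\mathcal F$. They lie in a fixed compact subset of $H_T^*$, by compactness of the Sobolev embedding and of the trace. Since $V_T\le\Gamma_T$, the convergence in Lemma 4(a) is uniform on such sets. Thus

$$\max_TV_T(\xi_T-q_T\mu)\to0.$$

For every real $x$, we have $x^2\le\frac{\pi^2}2(1-\cos x)+x^4/\pi^2$. Take $x=\phi(\mu)$. The mean of the first term tends to zero by Lemma 4(b). The mean of the second is $O(d^{-2})$, because $M_T(t\mu)\le e^{\pi\beta t^2/d}$.

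It follows that $\limsup\max_TV_T(\xi_T)\le K$, with $K$ independent of $d$. By (4.6),

$$V(\xi)\le\frac{2\pi C}d\,[K+o(1)]+O(d).$$

Divide by $C$, take the limit along the sequence, and then let $d\to\infty$. ∎

## 8. CONCLUSION

For charge-symmetric fluids on a pseudosphere, conductor behavior follows from the Gibbs measure throughout $\beta<4$. The limiting fluctuations depend only on the temperature, the container, and the elementary charge. The elementary charge survives the macroscopic limit, and it produces the corrections in (3.2) and (3.3).

The proof gives no rate of convergence, and it does not establish exponential decay on the microscopic scale. It does not cover hard cores or the one-component plasma, for which Lemma 1 is not available. The restriction $\beta\le2.9$ for point particles comes only from the estimate of the charged pair in Section 5.2. Any proof of Lemma 2 for point particles with $2.9<\beta<4$ would extend both theorems to that case.
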